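# Entanglement of multimode Gaussian states from intensity correlations of minimal order

Claude

*Autonomous unpublished manuscript*

## Abstract

The order of intensity correlations needed to identify the entanglement of a general Gaussian state with zero mean amplitudes is determined for every number of modes. It is four for three, four and five modes, and three for six or more modes. Moments up to these orders fix almost every covariance matrix up to local phase shifts and partial transpositions, whereas one order less confuses entangled and separable states on an open set. For two modes no order suffices. The full photon-number distribution then allows at most two values of the negativity, and an entangled state can have exactly the statistics of a separable one. Formulas without exceptions are obtained for fields composed of signal and idler modes. They show that simultaneous down-conversion and up-conversion generates genuine four-partite entanglement.

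## Introduction

Entanglement of optical fields is a basic resource of quantum communication and metrology, and Gaussian states are its most accessible carriers. Their entanglement is encoded in the covariance matrix, which is normally measured by homodyne detection. Counting photons in each mode is simpler, as it needs neither a local oscillator nor an interferometer. It is therefore natural to ask how much of the entanglement can be recognized in this way.

Arkhipov *et al.* [1] gave an answer for four modes coupled by parametric down-conversion and frequency up-conversion. In that system sub-shot-noise intensity correlations imply the entanglement of a pair of modes, and the converse holds for equally populated modes. Higher orders were exploited later. For general two-mode states, fourth-order moments give the purities and hence bounds on the negativity [2]. They give its exact value when both modes are thermal [3]. For more modes, the symplectic invariants have been split into measurable parts and residual terms, which are only bounded [4,5]. A recent three-mode experiment used moments up to the sixth order and was still left with an inconclusive region [6].

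Other schemes admit passive linear optics [7,8] or a reference beam [9]. The distribution of the total photon number is known to determine the spectrum of the covariance matrix [10], and Gaussian states have recently been fitted to photon-counting samples [11]. To our knowledge, it has not been established whether direct mode-by-mode counting determines the entanglement of a general Gaussian state, or at which order.

Here we settle this question for almost all states, with matching upper and lower bounds on the order:

| Number of modes | 2 | 3, 4, 5 | 6 or more |
|---|---|---|---|
| Least order that decides entanglement | none | 4 | 3 |

No symmetry, purity or absence of local squeezing is assumed. In particular, for three or more modes the residual terms of Refs. [4,6] are generically fixed by moments of order four or less, up to partial transpositions. Mathematically, this is a version with $2\times2$ blocks of the recovery of a symmetric matrix from its principal minors [12].

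Section *Gaussian fields and intensity correlations* introduces the measured quantities. Pairs of modes are treated in Section *Two-mode entanglement*, and the main theorem is proved in Section *Multimode entanglement*. Section *Nonclassicality and four-mode entanglement* returns to the system of Ref. [1]. The detection requirements are given in Section *Experimental implementation*, which is followed by Section *Conclusions*.

## Gaussian fields and intensity correlations

We consider $n$ modes with $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$, mean quadratures $d$ and covariance matrix $V$, the vacuum having $V=I/2$. States are *centered* ($d=0$) unless stated otherwise, and *entangled* means not fully separable. The normally ordered covariance matrix $N=V-I/2$ has $2\times2$ diagonal blocks $A_j$ and off-diagonal blocks $C_{ij}=C_{ji}^T$.

The photon-number distribution is equivalent to the generating function [13]

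$$
G(\lambda)=\Big\langle :e^{\sum_j\lambda_j\hat a_j^\dagger\hat a_j}:\Big\rangle
=\frac{\exp\big[\tfrac12 d^T\Lambda(I-N\Lambda)^{-1}d\big]}{\sqrt{\det(I-\Lambda N)}},
\qquad \Lambda=\bigoplus_j\lambda_jI_2 . \tag{1}
$$

The intensity moments up to a given order carry the same information as the cumulants $\kappa_{i\dots k}=\partial_{\lambda_i}\cdots\partial_{\lambda_k}\ln G|_{\lambda=0}$ up to that order.

The function $G$ does not change under $V\to OVO^T$, $d\to Od$, where $O=\bigoplus_jO_j$ with orthogonal $2\times2$ blocks. We call such covariance matrices *equivalent*. Rotations $O_j$ are phase shifts, and reflections add partial transpositions. Both map fully separable states to fully separable states, so equivalent states are either both entangled or both fully separable.

For centered states, $\ln G=\sum_{k\ge1}\operatorname{tr}(\Lambda N)^k/2k$. The cumulants $\kappa_j=\operatorname{tr}A_j/2$ and $\kappa_{jj}=\operatorname{tr}A_j^2/2$ give the eigenvalues of $A_j$. We choose the phases so that

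$$
A_j=\operatorname{diag}(\mu_j+\delta_j,\ \mu_j),\qquad \delta_j\ge0 .
$$

If all $\delta_j>0$, the only remaining freedom is to change the signs of individual quadratures.

For a block $C=C_{ij}$ with entries $c_{\alpha\beta}$, define

$$
m(C)=\big(c_{11}^2+c_{12}^2,\ \ c_{11}^2+c_{21}^2,\ \ c_{11}^2-c_{22}^2\big),\qquad
q(C)=\delta_i\delta_jc_{11}^2-(\det C)^2 . \tag{2}
$$

Knowing $m=(m_1,m_2,m_3)$ amounts to knowing the norms of both rows and both columns of $C$. Put $s=\operatorname{tr}CC^T=m_1+m_2-m_3$. For distinct $i,j,k$, the expansion of $\ln G$ gives

$$
\begin{aligned}
\kappa_{ij}&=s/2,\qquad \kappa_{iij}=\mu_is+\delta_im_1,\qquad \kappa_{ijj}=\mu_js+\delta_jm_2,\\
\kappa_{ijk}&=\operatorname{tr}(C_{ij}C_{jk}C_{ki}),\\
\kappa_{iijj}&=2\operatorname{tr}(A_iCA_jC^T)+\operatorname{tr}(CC^T)^2\\
&=2(\mu_i\mu_js+\delta_i\mu_jm_1+\mu_i\delta_jm_2)+s^2+2q .
\end{aligned} \tag{3}
$$

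Thus, when all $\delta_j>0$, the moments up to the third order are equivalent to the local parameters $\mu_j,\delta_j$ together with

$$
\Phi_3=\big(m(C_{ij}),\ \kappa_{ijk}\big)_{i<j,\ \ i<j<k}.
$$

The fourth order also supplies $\Phi_4=\big(\Phi_3,\ q(C_{ij})_{i<j}\big)$.

## Two-mode entanglement

Let $n=2$ and $C=C_{12}$. With $X=\mu_1-1/\lambda_1$ and $Y=\mu_2-1/\lambda_2$, direct expansion gives

$$
\begin{aligned}
\det(N-\Lambda^{-1})={}&X(X+\delta_1)\,Y(Y+\delta_2)-sXY\\
&-\delta_2(m_1-m_3)X-\delta_1(m_2-m_3)Y+\delta_1\delta_2m_3-q .
\end{aligned} \tag{4}
$$

By Eqs. (3) and (4), the moments up to the fourth order already fix the whole photon-number distribution, as well as $\det V$.

The logarithmic negativity is $E=\max\{0,-\ln2\nu\}$ [14,15], where

$$
2\nu^2=D-\sqrt{D^2-4\det V},\qquad D=\det V_{11}+\det V_{22}+2|\det C| ,
$$

and $V_{jj}=A_j+I/2$. The modulus may be used because states with $\det C\ge0$ are separable [14]. The only missing quantity is therefore $|\det C|$.

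**Theorem 1.** *The photon-number distribution of a centered two-mode Gaussian state allows at most two values of $|\det C|$, and hence of $E$. If $\delta_1\delta_2>0$, it allows at most two covariance matrices up to equivalence. If $\delta_1\delta_2=0$, it determines $E$.*

*Proof.* If $\delta_1\delta_2=0$, Eq. (3) determines $q=-(\det C)^2$. This includes the thermal case of Ref. [3].

Otherwise $m$ and $q$ are known. Put $u=c_{11}^2$. The other squared entries are $m_1-u$, $m_2-u$ and $u-m_3$, so $u$ lies in the interval $J=[\max(0,m_3),\ \min(m_1,m_2)]$. Define

$$
y=u(u-m_3),\qquad z=(m_1-u)(m_2-u),\qquad \Delta=\delta_1\delta_2u-q .
$$

These equal $(c_{11}c_{22})^2$, $(c_{12}c_{21})^2$ and $(\det C)^2$, respectively. Hence $2c_{11}c_{12}c_{21}c_{22}=y+z-\Delta$, and

$$
f(u)\equiv(y+z-\Delta)^2-4yz=0 . \tag{5}
$$

Since $y-z$ has degree at most one, $f=(y-z)^2-2\Delta(y+z)+\Delta^2$ is a cubic with leading coefficient $-4\delta_1\delta_2<0$. A root in $J$ fixes the moduli of the four entries and their product. It therefore fixes $C$ up to sign changes of rows and columns.

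Suppose that $J$ contains three distinct roots. At the largest one, $u_*$, we have $f'(u_*)<0$, and $f<0$ for $u>u_*$. At the right end of $J$ we have $z=0$ and thus $f\ge0$, so $u_*$ is this endpoint. There $y+z-\Delta=0$, $y\ge0$ and $z'\le0$. This gives $f'(u_*)=-4yz'\ge0$, a contradiction. ∎

The two candidates can lie on opposite sides of the separability boundary. Take $V_{11}=V_{22}=W=\operatorname{diag}(9/8+\sqrt2,\ 9/8)$, with either of the blocks

$$
C^{\rm e}=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
C^{\rm s}=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{6}
$$

Both have $m=(1,1,0)$ and $q=1$, so their photon-number distributions coincide.

A balanced beam splitter turns each covariance matrix into $(W+C)\oplus(W-C)$, with positive definite blocks. The smaller block determinant is $(17/8+\sqrt2)/8$ for $C^{\rm e}$ and $17/64$ for $C^{\rm s}$. Both exceed $1/4$, so both states satisfy the uncertainty relation strictly.

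Partial transposition replaces $C^{\rm e}$ by $-I$. Since $\det(W-I)=(1/8+\sqrt2)/8<1/4$, the first state is entangled. The second state has $\det C^{\rm s}=0$ and is separable, and it remains so when a small multiple of $I$ is subtracted from $V$.

The two modes in this example are equally populated. Once local squeezing is present, therefore, no function of the photon statistics can take over the role that the noise reduction factor has in Ref. [1].

## Multimode entanglement

Additional modes remove this ambiguity, and sufficiently many of them also lower the required order. Below, *almost every* refers to the Lebesgue measure on covariance matrices.

**Theorem 2.** *Let $r(n)=4$ for $n=3,4,5$ and $r(n)=3$ for $n\ge6$.*

*(a) For almost every centered $n$-mode Gaussian state, every centered Gaussian state with the same intensity moments up to order $r(n)$ has an equivalent covariance matrix. In particular, these moments decide whether the state is entangled.*

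*(b) There is a nonempty open set of entangled centered Gaussian states, each of which shares all moments up to order $r(n)-1$ with a fully separable centered Gaussian state. For $n=2$ this holds with the moments of all orders.*

Both parts use the configuration

$$
C_{12}=C^{\rm s},\qquad C_{ij}=\varepsilon M\ \text{ for all other pairs},\qquad
M=\begin{pmatrix}0&1\\1&w\end{pmatrix},\qquad \varepsilon w\ne0 . \tag{7}
$$

We show in the Appendix that the derivative of $\Phi_3$ with respect to the blocks $C_{ij}$ is surjective at this point for $n=3,4,5$. For $n=5$ it is an invertible $40\times40$ matrix.

*Proof of (a).* Fix diagonal local blocks with all $\delta_j>0$. Any competing state can be rotated to have the same local blocks. Write $\mathbf C=(C_{ij})_{i<j}$ and $\Phi=\Phi_{r(n)}$. Call $\mathbf C$ *ambiguous* if $\Phi(\mathbf C')=\Phi(\mathbf C)$ for some real $\mathbf C'$ that is not obtained from $\mathbf C$ by sign changes of quadratures. We impose no uncertainty relation on $\mathbf C$ or $\mathbf C'$, which only enlarges the ambiguous set.

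We use three standard facts about semialgebraic sets [16]:

- Their projections are semialgebraic.
- They have interior points whenever their measure is positive.
- A semialgebraic family of nonempty sets has a semialgebraic selection, which is continuously differentiable off a set of lower dimension.

Suppose that the ambiguous set has positive measure. Then there are an open box $\mathcal U=\prod_{i<j}\mathcal U_{ij}$ and a continuously differentiable map $F=(F_{ij})$ on $\mathcal U$ such that

$$
\Phi(F(\mathbf C))=\Phi(\mathbf C), \tag{8}
$$

while $F(\mathbf C)$ is never a sign change of $\mathbf C$. We derive a contradiction in four steps.

*Step 1: $F_{ij}$ depends only on $C_{ij}$.* For $r(n)=4$, Theorem 1 leaves finitely many values of $F_{ij}$ once $C_{ij}$ is fixed. By continuity, $F_{ij}$ is constant in the other blocks.

For $n\ge6$, let $S$ be a set of five modes, and let $\mathbf C_S$ and $F_S$ collect the ten blocks within $S$. The Jacobian determinant of the five-mode map $\Phi_3$ is a polynomial that does not vanish at the point (7). After shrinking $\mathcal U$, we may thus assume that $D\Phi_3(\mathbf C_S)$ is invertible for every $S$. Differentiating $\Phi_3(F_S(\mathbf C))=\Phi_3(\mathbf C_S)$ gives

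$$
D\Phi_3(F_S)\,\frac{\partial F_S}{\partial\mathbf C_S}=D\Phi_3(\mathbf C_S),\qquad
D\Phi_3(F_S)\,\frac{\partial F_S}{\partial C_{kl}}=0\quad\text{for }\{k,l\}\not\subset S .
$$

The first relation shows that $D\Phi_3(F_S)$ is invertible. The second then gives $\partial F_S/\partial C_{kl}=0$. For any $\{k,l\}\ne\{i,j\}$, we can choose $S$ containing $i$ and $j$ but omitting $k$ or $l$, because $n\ge6$. This proves the claim.

*Step 2: $F_{ij}$ is linear.* Set $F_{ji}(X^T)=F_{ij}(X)^T$ and choose a third mode $k$. By Eq. (8),

$$
\operatorname{tr}\big[F_{ij}(X)F_{jk}(Y)F_{ki}(Z)\big]=\operatorname{tr}(XYZ) \tag{9}
$$

for $X,Y,Z$ varying independently in open sets. In these sets fix an invertible $Y$ and a basis $Z_1,\dots,Z_4$ of the $2\times2$ matrices. The linear map $L(X)=(\operatorname{tr}XYZ_l)_{l=1}^4$ is invertible. Equation (9) reads $L'(F_{ij}(X))=L(X)$, where $L':\mathbb R^4\to\mathbb R^4$ is also linear. The range of $L'$ contains an open set, so $L'$ is invertible and $F_{ij}=L'^{-1}L$. Equations (8) and (9) are now polynomial identities, and so they extend to all real matrices.

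*Step 3: $F_{ij}$ only changes signs of entries.* Since $m(F_{ij}(X))=m(X)$, the map preserves the norm of each row and each column. It must therefore send each matrix unit $E_{\alpha\beta}$ to $\pm E_{\alpha\beta}$. Hence $F$ multiplies the covariance of any two quadratures $a,b$ of different modes by a fixed sign $\theta_{ab}=\theta_{ba}$. Inserting matrix units in Eq. (9) gives

$$
\theta_{ab}\theta_{bc}\theta_{ca}=1 \tag{10}
$$

whenever $a,b,c$ belong to three different modes.

*Step 4: the signs are local.* Let $o,o'$ be the quadratures of mode 1. Put $t_o=1$, and $t_a=\theta_{oa}$ for $a$ outside mode 1. For $a,b$ in two different modes other than mode 1, Eq. (10) gives first $\theta_{ab}=t_at_b$ and then $\theta_{o'a}t_a=\theta_{o'b}t_b$. There are at least two such modes, so $\theta_{o'a}t_a$ has the same value for all $a$ outside mode 1. Call this value $t_{o'}$. Then $\theta_{ab}=t_at_b$ for all pairs, so $F$ is a sign change of quadratures. This is the required contradiction.

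The ambiguous set is thus null for every choice of local blocks with all $\delta_j>0$. The exceptional covariance matrices form a semialgebraic, hence measurable, set, and the condition $\delta_j=0$ defines a null set. Fubini's theorem completes the proof. ∎

*Proof of (b).* Extend the two states of Eq. (6) by modes with $V_{kk}=\operatorname{diag}(2,1)$, and set all new off-diagonal blocks equal to $\varepsilon M$. Call the results $V^{\rm e}$ and $V^{\rm s}$. Their third-order data can differ only in $\kappa_{12k}=\varepsilon^2\operatorname{tr}(C_{12}M^2)$, where

$$
\operatorname{tr}(C^{\rm e}M^2)=w^2,\qquad \operatorname{tr}(C^{\rm s}M^2)=(2+2w+w^2)/\sqrt2 .
$$

These agree when $w$ is a root of $(\sqrt2-1)w^2-2w-2=0$. Both roots are real and nonzero, and we fix one of them.

For small $\varepsilon\neq0$, all matrices near $V^{\rm e}$ are physical, and they are entangled in modes 1 and 2. All matrices near $V^{\rm s}$ are fully separable. Indeed, at $\varepsilon=0$ the matrix $V^{\rm s}-\eta I$ is fully separable for some $\eta>0$, and adding a positive matrix to it corresponds to random local displacements.

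Apart from $\mu_j$ and $\delta_j$, the available data are listed below. In each case their derivative with respect to $\mathbf C$ is surjective at $V^{\rm s}$.

- For $n\ge6$ and order two, the data are $\operatorname{tr}C_{ij}C_{ij}^T$. Surjectivity holds because every block is nonzero.
- For $n=3,4,5$ and order three, the data are $\Phi_3$. Surjectivity is shown in the Appendix.
- For $n=2$ and all orders, the data are $(m,q)$, by Eq. (4). At $C^{\rm s}$ all entries are nonzero and the differential of $(\det C)^2$ vanishes. Hence $(dm,dq)$ determines every $d(c_{\alpha\beta}^2)$ and every $dc_{\alpha\beta}$.

The separable states near $V^{\rm s}$ therefore realize a full neighborhood of the common data of $V^{\rm s}$ and $V^{\rm e}$. By continuity, the data of every state close enough to $V^{\rm e}$ lie in this neighborhood. ∎

Part (a) yields more than the presence of entanglement. Among the $2^n$ partial transposes of the reconstructed matrix, one can test which are physical. Exactly two are physical if and only if the state has a negative partial transpose across every bipartition. The state is then known up to local phases and complex conjugation. All its negativities and entanglements of formation are determined, although no phase has been measured.

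Such a state is also genuinely multipartite entangled, because a Gaussian state that is inseparable across every bipartition is not a mixture of biseparable states [17]. For three modes, each bipartition has a single mode on one side, and positivity of the partial transpose is then equivalent to separability [18]. Fourth-order moments therefore decide genuine tripartite entanglement for almost every centered three-mode state.

If more than two partial transposes are physical, photon counting cannot choose among them. Knowledge of the signs of $\det C_{1j}$, assumed nonzero, removes this freedom up to complex conjugation.

The assumption $d=0$ can be dropped if the whole distribution is available.

**Corollary.** *Among all Gaussian states, the photon-number distribution determines $V$ up to equivalence (i) for almost every $V$ and every $d$ if $n\ge3$, and (ii) for every $V$ with all $\delta_j>0$ and almost every $d$, for any $n$.*

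*Proof.* Suppose that two functions (1) coincide. On each line through $\lambda=0$, the ratio of their determinants is then the exponential of a rational function. That function must be constant, since otherwise the ratio would have an essential singularity, and it vanishes at $\lambda=0$. The determinants and the exponents thus agree separately, much as for the total photon number [10]. The centered states have equal statistics, and Theorem 2 gives (i).

For (ii), Theorem 1 leaves finitely many candidates $N'$ with the same diagonal local blocks as $N$. Since $\delta_j>0$, the single-mode exponents determine the square of each component of $d$. After sign changes we may therefore assume $d'=d$. The second-order term of the exponent then requires $d^T(N-N')d=0$. For each $N'\ne N$ this holds only on a null set of $d$. ∎

A generic coherent amplitude thus resolves even the two-mode ambiguity, and its value need not be known.

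## Nonclassicality and four-mode entanglement

The states of Ref. [1] have $\delta_j=0$, so the proof of Theorem 2 does not cover them. Their symmetry allows an elementary treatment without exceptions.

Let each mode be labeled as a signal ($\sigma_j=1$) or an idler ($\sigma_j=-1$). Consider centered Gaussian states invariant under the rotations generated by $\sum_j\sigma_j\hat a_j^\dagger\hat a_j$. This class includes the output of any network, started in the vacuum, with down-conversion between the two groups, frequency conversion within them, detuning, damping and thermal noise.

Put $\hat b_j=\hat a_j$ for signals and $\hat b_j=\hat a_j^\dagger$ for idlers, and define the Hermitian matrix $K_{jk}=\langle:\hat b_j\hat b_k^\dagger:\rangle$. In the coordinates $(x_j,\sigma_jp_j)$, the matrix $N$ is the real form of $K$. Hence $G=1/\det[I-\operatorname{diag}(\lambda)K]$, as for a permanental process [19]. Comparing coefficients in $1/G=e^{-\ln G}$ gives the principal minors

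$$
\det K_S=\sum_{\pi}(-1)^{|S|-|\pi|}\prod_{B\in\pi}\kappa_B . \tag{11}
$$

Here $\pi$ runs over the partitions of the set $S$, and $\kappa_B$ contains each mode of $B$ once.

In the same coordinates, the symplectic form is the real form of $-i\operatorname{diag}(\sigma_j)$. Transposing a set $T$ of modes replaces $\sigma_j$ by $\tilde\sigma_j$, with the sign reversed for $j\in T$. The transposed symplectic eigenvalues are therefore the moduli of the $n$ roots $\nu_k$ of

$$
\det\big[K+\tfrac12I-\nu\operatorname{diag}(\tilde\sigma_j)\big]
=\sum_S\det K_S\prod_{j\notin S}\big(\tfrac12-\nu\tilde\sigma_j\big)=0 , \tag{12}
$$

with $\det K_\emptyset=1$. Equations (11) and (12) give the logarithmic negativity $E_T=\sum_k\max\{0,-\ln2|\nu_k|\}$ of every bipartition from intensity correlations alone, for arbitrary populations.

When $T$ is the set of idlers, the roots are the eigenvalues of $K+I/2$. If $K$ has a negative eigenvalue, the state is thus entangled. Otherwise $N\ge0$, and the state is a mixture of coherent states. Consequently, *a signal–idler state is entangled if and only if it is nonclassical, and this happens if and only if one of the expressions (11) is negative.* For two modes this is the condition $\kappa_1\kappa_2<\kappa_{12}$ used in Ref. [1].

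The interaction of Ref. [1] is

$$
\hat H/\hbar=g_1\hat a_1^\dagger\hat a_2^\dagger+g_2\hat a_1\hat a_3^\dagger+g_3\hat a_2\hat a_4^\dagger+{\rm H.c.},
$$

with real couplings, damping rates $\gamma_j$ and reservoir photon numbers $\bar n_j$. With the phases chosen as $\hat b=(\hat a_1,-i\hat a_2^\dagger,i\hat a_3,-\hat a_4^\dagger)$, the Heisenberg–Langevin equations give

$$
\dot K=UK+KU^T+Q,\qquad
U=\begin{pmatrix}-\gamma_1/2&g_1&-g_2&0\\ g_1&-\gamma_2/2&0&-g_3\\ g_2&0&-\gamma_3/2&0\\ 0&g_3&0&-\gamma_4/2\end{pmatrix}, \tag{13}
$$

where $Q=g_1(E_{12}+E_{21})+\operatorname{diag}(\gamma_j\bar n_j)$ and $K(0)=0$.

The solution $K$ is real. Real symmetric matrices with equal principal minors differ only by conjugation with a diagonal matrix of signs [12]. The fifteen cumulants $\kappa_B$ therefore determine the state within this model up to local phases, for all couplings, damping rates and noise levels.

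Now let $g_1g_2g_3\ne0$ and $\bar n_j=0$. The expansion $K=Qt+(UQ+QU^T)t^2/2+O(t^3)$ gives, to leading order,

$$
K_{12}\simeq g_1t,\qquad K_{23}\simeq g_1g_2t^2/2,\qquad K_{14}\simeq g_1g_3t^2/2,
$$

while $K_{11},K_{22}=O(t^2)$ and $K_{33},K_{44}=O(t^3)$. For small $t>0$, the minors of the pairs $(1,2)$, $(2,3)$ and $(1,4)$ are all negative, so these pairs are entangled. Every bipartition of the four modes separates at least one of these pairs. By Ref. [17], the state is genuinely four-partite entangled at short times, for any damping rates.

Without damping the state is pure, and separability across a bipartition would force one of $K_{12}$, $K_{23}$, $K_{14}$ to vanish. These are nonzero analytic functions of $t$, so genuine four-partite entanglement is present at all times outside a discrete set. This corrects the conclusion of Ref. [1] that only bipartite entanglement occurs. That conclusion rested on the van Loock–Furusawa criterion, which is sufficient but not necessary.

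## Experimental implementation

Theorem 2 uses only correlations among at most three detectors. When all $\delta_j>0$, Eq. (5) leaves at most sixteen candidates for each block, and the cumulants $\kappa_{ijk}$ select among them. The list is finite, so uniqueness can be checked for a given set of moments. Known detection efficiencies multiply each cumulant by one factor $\eta_j$ per index and can be divided out.

Photon-number resolution is not essential. As in Ref. [7], one can use on/off detectors behind attenuators. For a centered state, the joint no-click probability at overall efficiencies $\eta_j$ is $G(-\eta)$. Its inverse square is a polynomial of degree at most two in each $\eta_j$. Two nonzero settings per detector, together with the option of ignoring that detector, thus determine $G$ for every triple of modes.

All these results assume that the state is Gaussian and that each detector sees one mode. Some such assumption is unavoidable, since independent phase randomization makes any state separable without changing its photon statistics. The theorems concern exact moments, and we do not estimate the number of measurements needed for a given precision.

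## Conclusions

The identification of Gaussian entanglement by intensity correlations has been extended from equally populated pairs to almost all centered states of three or more modes. The least sufficient order is four for up to five modes and three from six modes on. For two modes, photon counting leaves at most two values of the negativity, and on an open set of states it cannot decide entanglement. For signal–idler fields, the negativities of all bipartitions follow from intensity cumulants without exceptions. The four-mode system combining down-conversion and up-conversion belongs to this class and is a source of genuine four-partite entanglement.

## Appendix: The derivative of $\Phi_3$

At the point (7), the derivative of $m$ has rank three on every block. At $\varepsilon M$ it is $dm=2\varepsilon(dc_{12},\,dc_{21},\,-w\,dc_{22})$, with kernel spanned by $E_{11}$. At $C^{\rm s}$ its kernel is spanned by

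$$
H=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
$$

It remains to show that the variations

$$
dC_{12}=\frac{h_{12}\,H}{\sqrt2\,[1+(1-w)^2]},\qquad dC_{ij}=\varepsilon h_{ij}E_{11}\ \text{ for the other pairs}
$$

produce arbitrary variations of the $\kappa_{ijk}$. We have

$$
(M^2)_{11}=1,\qquad (MC^{\rm s})_{11}=(C^{\rm s}M)_{11}=1/\sqrt2,\qquad \operatorname{tr}(HM^2)=1+(1-w)^2 .
$$

It follows that

$$
d\kappa_{12k}=\frac{\varepsilon^2}{\sqrt2}(h_{12}+h_{1k}+h_{2k}),\qquad
d\kappa_{ijk}=\varepsilon^3(h_{ij}+h_{ik}+h_{jk})\ \text{ for the other triples}.
$$

For $n=5$ there are ten pairs and ten triples. Suppose that all ten sums $h_{ij}+h_{ik}+h_{jk}$ vanish. Adding those for $ijk$ and $ijl$ and subtracting those for $ikl$ and $jkl$ gives $h_{ij}=h_{kl}$ for disjoint pairs. Two overlapping pairs are both disjoint from the pair formed by the remaining two modes. All $h_{ij}$ are therefore equal, and hence zero. The map from the $h_{ij}$ to the ten sums is thus invertible, and so is $D\Phi_3$.

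For $n=3$ or $4$, extend any prescribed sums arbitrarily to five modes, solve for the $h_{ij}$, and restrict the solution to the original modes. This proves surjectivity in these cases.
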